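\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{hypothesis}{Hypothesis}

\newcommand{\eps}{\varepsilon}
\newcommand{\freespace}{\mathsf{F}}
\newcommand{\sset}{\mathsf{S}}
\newcommand{\rectset}{\mathsf{R}}
\DeclareMathOperator{\ecc}{ecc}
\DeclareMathOperator{\cost}{cost}

\title{Tight conditional lower bounds for farthest neighbors and centers\\ in the presence of rectangular obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Euclidean geodesic center of $m\le n$ point sites among $n$ axis-aligned rectangular obstacles requires $(nm)^{1-o(1)}$ time, unless satisfiability of Boolean formulas can be decided exponentially faster than by exhaustive search.
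Under the same hypothesis, a data structure for farthest-neighbor queries requires $(nm)^{1-o(1)}$ construction time or $n^{1-o(1)}$ query time.
Known algorithms match these bounds for arbitrary polygonal obstacles, so no method is polynomially faster than constructing the entire farthest-point Voronoi diagram.
This separates the Euclidean metric from the $L_1$ metric and from planar graphs, where farthest neighbors can be found in subquadratic time.
\end{abstract}

\section{Introduction}
The farthest-point Voronoi diagram of a set of sites groups the points of a space by the site that is farthest from them.
It has two basic uses. It answers \emph{farthest-neighbor queries}, and it gives the \emph{center} of the sites, a point minimizing the distance to its farthest site.
For $m$ sites in the plane, the diagram can be built in $O(m\log m)$ time~\cite{shamos1975}.
For the geodesic distance in a simple $n$-gon, it has complexity $O(n+m)$~\cite{aronov1993} and can be built in $O(n+m\log m)$ time~\cite{wang2021}.
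In these settings, little is lost by building the whole diagram.

Obstacles change the situation.
Among polygonal obstacles with $n$ vertices, the distances from one source, and even the nearest-point Voronoi diagram, take only $O((n+m)\log(n+m))$ time~\cite{hershberger1999}.
But Bae and Chwa~\cite{bae2009} showed that the farthest-point diagram has complexity $\Theta(nm)$, and they constructed it in $O(nm\log^3(n+m))$ time.
To our knowledge, no polynomially faster way is known to find the center, or the farthest neighbors of all sites, when $m\le n$.
The size of the diagram does not explain this, because the center is a single point and a query structure need not store the diagram.

The question has been studied most closely for $n$ axis-aligned rectangles under the $L_1$ metric.
Ben-Moshe et al.~\cite{moshe2001} solved the query problem and the center problem in $O(nm\log(n+m))$ time.
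Kim et al.~\cite{kim2022} constructed the diagram in optimal $O(nm+n\log n+m\log m)$ time, obtained the center within the same bound, and left open the optimal bounds in more general settings.
Here the diagram can be bypassed: Ben-Moshe et al.~\cite{moshe2005} gave a structure with $O((n+m)^{1.5}\log^2(n+m))$ construction time and $O((n+m)^{0.5}\log(n+m))$ query time.

Results on planar graphs suggest that the Euclidean diagram could be bypassed as well.
Cabello~\cite{cabello2019} broke the quadratic barrier for the diameter of a weighted planar graph, and the exponent was lowered by Gawrychowski et al.~\cite{gawrychowski2021}.
Zheng and Prigan~\cite{zheng2026} compute the farthest neighbors of all vertices in $\widetilde O(n^{3/2})$ time.
Mozes and Prigan~\cite{mozes2026} build an exact distance oracle with polylogarithmic query time in $n^{1+o(1)}$ time.
These algorithms exploit the way shortest paths cross in the plane, and geodesics among obstacles cross in the same way.

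Few lower bounds are known.
De Berg et al.~\cite{deberg2023} gave a conditional quadratic bound on the space needed for two-point shortest path queries.
We know of no polynomially superlinear bound for centers or farthest neighbors.
The choice of a hypothesis for such a bound needs care.
The 3SUM and APSP hypotheses~\cite{alman2026} and the hyperclique hypothesis~\cite{fischer2026} have recently been refuted, and subexponential algorithms for $k$-SAT with fixed $k$ have been announced (see~\cite{chukhin2026}).
We therefore start from the satisfiability of \emph{arbitrary} Boolean formulas, following Abboud et al.~\cite{abboud2016,abboud2018}.
To our knowledge, no exponential improvement over exhaustive search is known for this problem, and a deterministic one would imply major circuit lower bounds.

\subparagraph*{Our Result.}
In this paper, we show that the Euclidean diagram cannot be bypassed, even when the obstacles are disjoint axis-aligned rectangles.
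Assume that satisfiability of formulas with $\nu$ variables and size $\sigma$ cannot be decided in $2^{(1-\delta)\nu}\sigma^{O(1)}$ time for any $\delta>0$.
Let $m=n^\gamma$ for any fixed $0<\gamma\le1$, and let $\eps>0$.
We prove that neither the center nor the farthest neighbors of all sites can be computed in $O((nm)^{1-\eps})$ time (Theorem~\ref{thm:center}).
The algorithm of Bae and Chwa is thus optimal for these problems up to a factor $n^{o(1)}$.

We also prove that no data structure with $O((nm)^{1-\eps})$ construction time answers farthest-neighbor queries in $O(n^{1-\eps})$ time (Theorem~\ref{thm:query}).
One can build the diagram and answer a query by point location, or build nothing and answer it in $O(n\log n)$ time by~\cite{hershberger1999}.
Our bound says that there is no polynomial tradeoff between these two extremes.
It also holds for distance queries between two sites.
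Hence the results of~\cite{moshe2005,zheng2026,mozes2026} have no analogues for Euclidean distances among obstacles.

As a byproduct, we obtain implications that need no hypothesis.
For instance, deterministic algorithms that save every fixed power of a logarithm over quadratic time for the center would show that $\mathsf{NTIME}[2^{O(\nu)}]$ is not contained in non-uniform $\mathsf{NC}^1$ (Corollary~\ref{co:circuit}).
We also give a quadratic bound for the diameter of the sites, under a stronger hypothesis (Corollary~\ref{co:diameter}).

\subparagraph*{Outline.}
We arrange the rectangles in distant vertical walls with narrow slits.
A path through the slits is almost horizontal.
Up to a small error, its extra length between two walls is proportional to the square of its vertical displacement.
A pair of close walls with shifted slits charges any prescribed weight at each slit.
We call the resulting discrete model a \emph{screen system}.
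Two consecutive screens with $N$ slits provide $N^2$ crossing connections, which a planar graph of size $O(N)$ cannot draw.

In Section~\ref{sec:screens}, we evaluate a formula by a screen system.
We split the variables into two groups, whose assignments are encoded by integers $s$ and $z$.
A cheapest route from slit $s$ of the first screen to slit $z$ of a later screen follows a straight line, so its positions form an arithmetic progression.
Each screen in between sees only one term of the progression.
Modulo a suitable small prime, this term reveals any variable we wish.
Small deviations from the line then let the route evaluate the formula.
Finally, we weight the screen of $z$ so that it acts as a lens.
It focuses the routes from $s$, for all $z$, onto one site, and this site is farthest from $s$ among the sites behind the lens.
Its distance tells whether some $z$ satisfies the formula together with $s$.

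In Section~\ref{sec:geometry}, we realize any screen system by rectangles, and add one site that holds the center at the first screen.
Section~\ref{sec:bounds} derives the lower bounds.

Several ingredients are known.
Splitting the variables is due to Williams~\cite{williams2005}, encoding assignments by residues goes back at least to Stockmeyer and Meyer~\cite{stockmeyer1973}, and evaluating formulas by series-parallel networks goes back to Shannon~\cite{shannon1938}.
Abboud and Dahlgaard~\cite{dahlgaard2016} used quadratic weights to control shortest paths in planar grids.
Dudek et al.~\cite{dudek2026} proposed arithmetic progressions of constant length as a source of hardness.
Our progressions have growing length, and we do not use their hypothesis.

\section{Preliminaries}
We denote by $\rectset$ a set of $n$ open axis-aligned rectangles with pairwise disjoint closures, by $\freespace$ the complement of their union, and by $\sset\subset\freespace$ a set of $m$ sites.
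For $p,q\in\freespace$, let $|pq|$ be their Euclidean distance and $d(p,q)$ the Euclidean length of a shortest path between them in $\freespace$.
We write $x(p)$ for the first coordinate of $p$, and call the second coordinate its \emph{height}.

Let $\ecc(p)=\max_{q\in\sset}d(p,q)$. A site attaining this maximum is a \emph{farthest neighbor} of $p$.
A \emph{center} is a point minimizing $\ecc$ over $\freespace$, and the minimum is the \emph{radius}.
A \emph{discrete center} minimizes $\ecc$ over $\sset$.
The \emph{diameter} is the largest distance $d$ between two sites.

\begin{observation}\label{ob:slack}
Let $\pi$ be a path from $p$ to $q$ of length at most $x(q)-x(p)+E$.
Then the subpath between any two points $u,v$ of $\pi$ has length at most $|x(u)-x(v)|+E$.
\end{observation}
Indeed, if $u$ precedes $v$, the part before $u$ has length at least $x(u)-x(p)$, and the part after $v$ has length at least $x(q)-x(v)$.

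\subsection{Satisfiability of Formulas}
A \emph{formula} $\varphi$ on $\nu$ variables is a binary tree whose inner nodes are $\wedge$ or $\vee$ and whose leaves are literals.
Its \emph{size} $\sigma$ is the number of leaves.
We assume that $\nu$ exceeds a suitable constant and, after adding tautologies, that $\sigma\ge\nu$.

\begin{hypothesis}\label{hyp}
For no $\delta>0$ can satisfiability of formulas be decided in $2^{(1-\delta)\nu}\sigma^{O(1)}$ time.
\end{hypothesis}

This is implied by the corresponding hypothesis for CNF formulas of unbounded width, and by the one for $\mathsf{NC}$ circuits.
The next lemma states the two implications behind Corollaries 1 and 2 of~\cite{abboud2016}. We use it only in Corollary~\ref{co:circuit}.

\begin{lemma}[\cite{abboud2016}]\label{lem:circuit}
The following hold for deterministic algorithms.
\begin{enumerate}[(a)]
\item If Hypothesis~\ref{hyp} fails, then $\mathsf{E}^{\mathsf{NP}}$ does not have non-uniform formulas of size $2^{o(\nu)}$.
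\item If, for every constant $k$, satisfiability of formulas of size $\nu^k$ can be decided in $O(2^\nu/\nu^k)$ time, then $\mathsf{NTIME}[2^{O(\nu)}]$ is not contained in non-uniform $\mathsf{NC}^1$.
\end{enumerate}
\end{lemma}

Our reduction is deterministic and uses integers of $O(\log n)$ bits.
It turns a geometric algorithm into a satisfiability algorithm in the same model of computation.
For randomized or real RAM algorithms, Hypothesis~\ref{hyp} is to be read in that model.

\section{Screen Systems}\label{sec:screens}
A \emph{screen system} consists of nonempty finite sets $Y_0,\dots,Y_K$ of integers, called \emph{screens}, and weights $w_j\colon Y_j\to\mathbb Z$.
A \emph{route} is a sequence $\mathbf y=(y_0,\dots,y_K)$ with $y_j\in Y_j$, and
\[
\cost(\mathbf y)=\sum_{j=1}^K(y_j-y_{j-1})^2+\sum_{j=0}^K w_j(y_j).
\]
The elements of $Y_0$ are the \emph{entrances} and those of $Y_K$ are the \emph{exits}.
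There will be $M$ of each, numbered $0,\dots,M-1$.
Let $\mu(s,t)$ be the minimum cost of a route from entrance $s$ to exit $t$.

Throughout this section, $\varphi$ is a formula of size $\sigma$ whose $\nu$ variables are divided into a first group of $\nu_1$ variables and a second group of $\nu_2\ge\nu_1$ variables.

\subsection{Turning a formula into a layered graph}
A \emph{layered graph} of length $Q$ has layers $0,\dots,Q$.
The nodes of layer $j$ are numbered $0,\dots,W_j-1$, where $W_0=W_Q=1$. The \emph{width} is $\max_jW_j$.
For $1\le j\le Q$, there is a set $E_j$ of edges $(a,b)$ with $a$ in layer $j-1$ and $b$ in layer $j$.
We require that
\begin{itemize}
\item every node of layers $j-1$ and $j$ is incident to an edge of $E_j$, and
\item no two edges $(a,b),(a',b')\in E_j$ satisfy $a<a'$ and $b>b'$.
\end{itemize}
Each node of layers $1,\dots,Q-1$ may carry one literal as its label.
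A \emph{traversal} is a sequence $(a_0,\dots,a_Q)$ with $(a_{j-1},a_j)\in E_j$ for all $j$. By the first condition, a traversal exists.
The graph \emph{computes} $\varphi$ if the satisfying assignments of $\varphi$ are exactly those under which some traversal has only true labels.

\begin{lemma}\label{lem:graph}
There is a layered graph of length $2\sigma$ and width at most $\sigma$ that computes $\varphi$.
\end{lemma}
\begin{proof}
For a literal, take a path of length two and label its middle node.
For $\varphi_1\wedge\varphi_2$, identify the last node of the graph of $\varphi_1$ with the first node of the graph of $\varphi_2$.
For $\varphi_1\vee\varphi_2$, append unlabeled paths to both graphs so that they have length $2\sigma$.
In each inner layer, list the nodes of the first graph before those of the second.
Then identify the two first nodes, and the two last nodes.
Both operations preserve the two conditions, and the new width is at most the sum of the old widths.
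\end{proof}

\subsection{Reading the variables along a line}
Let $\ell$ be the integer with $\nu^3\le2^\ell<2\nu^3$.
By Ingham's theorem~\cite{ingham1937}, the interval $[x,x+x^{2/3}]$ contains $(1+o(1))x^{2/3}/\ln x$ primes as $x\to\infty$.
Taking $x=2^\ell$, we obtain distinct odd primes $P_1,\dots,P_\nu$ in $[2^\ell,(1+1/\nu)2^\ell]$.
They can be found in time polynomial in $\nu$.

Divide group $i$ into $k_i=\lceil\nu_i/\ell\rceil$ \emph{blocks} of at most $\ell$ variables, and let $M=P_1\cdots P_{k_1}$ and $N=P_1\cdots P_{k_2}$.
Since $(1+1/\nu)^\nu<3$,
\begin{equation}\label{eq:MN}
M\le N,\qquad M\le6\nu^3\,2^{\nu_1},\qquad N\le6\nu^3\,2^{\nu_2}.
\end{equation}
An integer $s$ encodes an assignment of the first group: the variables of block $k$ take the $\ell$ lowest binary digits of $s\bmod P_k$, in order.
An integer $z$ encodes an assignment of the second group in the same way.
By the Chinese remainder theorem, every assignment is encoded by some pair $(s,z)$ with $0\le s<M$ and $0\le z<N$.
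We write $\varphi(s,z)$ for the value of $\varphi$, and call $s$ \emph{extendable} if $\varphi(s,z)$ is true for some $z$.
Thus $\varphi$ is satisfiable if and only if some $s\in\{0,\dots,M-1\}$ is extendable.

\begin{lemma}\label{lem:read}
There are a layered graph of length $Q$ and width at most $\sigma$ that computes $\varphi$, where $\sigma\le Q=O(\sigma\nu^3)$, and functions $\lambda_j(u,a)\in\{0,1\}$ with the following property.
For all integers $s$ and $z$, we have $\lambda_j\bigl((Q-j)s+jz,\,a\bigr)=1$ if and only if node $a$ of layer $j$ has a label that is false under $(s,z)$.
\end{lemma}
\begin{proof}
Take the graph of Lemma~\ref{lem:graph}.
Replace each inner layer by $2^{\ell+1}$ consecutive copies, joining each node to its next copy.
Append an unlabeled path so that the length becomes $Q$, the smallest power of two that is at least $2\sigma\cdot 2^{\ell+1}$.

A traversal that visits one copy of a node visits all of them, so we may put the label of the node on any one copy.
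Suppose that the variable of the label lies in block $k$ of its group.
We choose a copy in a layer $j$ with
\[
j\equiv0\pmod{P_k}\quad\text{for the first group},\qquad j\equiv Q\pmod{P_k}\quad\text{for the second group}.
\]
Such a layer exists because $P_k\le2^{\ell+1}$.
Modulo $P_k$, the number $u=(Q-j)s+jz$ equals $Qs$ in the first case and $Qz$ in the second.
Since $Q$ is invertible modulo $P_k$, the variable is in both cases a fixed binary digit of $Q^{-1}u\bmod P_k$.
For any integer $u$, we set $\lambda_j(u,a)=1$ if this digit makes the label false.
In all other cases, including unlabeled nodes, we set $\lambda_j(u,a)=0$.
\end{proof}

\subsection{Enforcing the edges by weights}
A route may pass between any two elements of consecutive screens.
The next lemma shows that node weights suffice to single out the edges of a layered graph.
It is a form of the duality behind the northwest-corner rule for Monge costs~\cite{hoffman1963}.

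\begin{lemma}\label{lem:edges}
For each edge set $E_j$ of a layered graph of width at most $\sigma$, there are integers $\alpha_j(a)$ and $\beta_j(b)$ of absolute value at most $2\sigma^2$ such that
\[
\rho_j(a,b)=(a-b)^2+\alpha_j(a)+\beta_j(b)
\]
is zero if $(a,b)\in E_j$ and at least one otherwise.
\end{lemma}
\begin{proof}
The edges of $E_j$ form a chain in the coordinatewise order.
No node is skipped, so consecutive edges differ by $(1,0)$, $(0,1)$, or $(1,1)$.
For each $0\le i<W_{j-1}-1$, there is exactly one consecutive pair of the form $(i,b'),(i+1,b'')$. Let $h(i)=b'+b''$, and put
\[
I(a)=\sum_{i<a}h(i),\qquad g_b(a)=I(a)-2ab .
\]
Fix $b$. The nodes $a$ with $(a,b)\in E_j$ form an interval $[a',a'']$.
If $i<a'$, the pair defining $h(i)$ has $b'<b$ and $b''\le b$.
If $a'\le i<a''$, it has $b'=b''=b$.
If $i\ge a''$, it has $b'\ge b$ and $b''>b$.
So $g_b(i+1)-g_b(i)=h(i)-2b$ is negative, zero, and positive in the three cases, and $g_b$ attains its minimum exactly on $[a',a'']$.

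Set $\alpha_j(a)=I(a)-a^2$ and $\beta_j(b)=-b^2-\min g_b$.
Then $\rho_j(a,b)=g_b(a)-\min g_b$ is an integer with the required property.
The bounds follow from $0\le I(a)\le2\sigma^2$ and $-2\sigma^2\le\min g_b\le0$.
\end{proof}

\subsection{Assembling the screens}
Take the graph of Lemma~\ref{lem:read}, and let $K=Q+1$ and $D=4Q\sigma$. The screens are
\begin{align*}
Y_0&=\{DQs\mid 0\le s<M\},\\
Y_j&=\{Du+a\mid -QN\le u\le QN,\ 0\le a<W_j\}\qquad(0<j<Q),\\
Y_Q&=\{DQz\mid -N\le z\le N\},\\
Y_K&=\{-Dt\mid 0\le t<M\},
\end{align*}
where $s,u,a,z,t$ are integers. Entrance $s$ is $DQs$ and exit $t$ is $-Dt$.
For $j\le Q$, each $y\in Y_j$ has a unique form $y=Du+a$ with $0\le a<W_j$, since $D>\sigma$. Let
\[
v_j(y)=\beta_j(a)+\alpha_{j+1}(a)+\lambda_j(u,a),
\]
where $\beta_0=\alpha_{Q+1}=0$. The weights are $w_j=v_j$ for $0<j<Q$, and
\begin{align*}
w_0(DQs)&=v_0(DQs)-QD^2s^2,\\
w_Q(DQz)&=v_Q(DQz)-(Q+Q^2)D^2z^2,\\
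w_K(-Dt)&=-D^2t^2 .
\end{align*}
The screen $Y_Q$ is the lens.
By~\eqref{eq:MN}, the screens have $2^{\nu_2}\sigma^{O(1)}$ elements in total, and the system can be constructed within the same time bound.
All positions and weights have absolute value at most $N^2\sigma^{O(1)}$.

\begin{lemma}\label{lem:screens}
If $s$ is extendable, then $\mu(s,s)=0$. Otherwise $\mu(s,s)\ge1$. Moreover, $\mu(s,t)\le0$ for all $t\neq s$.
\end{lemma}
\begin{proof}
Consider a route from entrance $s$ to exit $t$ with $y_Q=DQz$.
Write $y_j=Du_j+a_j$ for $j\le Q$, and let $e_j=y_j-y_{j-1}-D(z-s)$ for $1\le j\le Q$.
The $e_j$ sum to zero, so
\[
\sum_{j=1}^K(y_j-y_{j-1})^2=QD^2(z-s)^2+\sum_{j=1}^Qe_j^2+D^2(Qz+t)^2 .
\]
Adding the weights cancels the terms in $s^2$, $z^2$, and $t^2$. We obtain
\begin{equation}\label{eq:cost}
\cost(\mathbf y)=2QD^2z(t-s)+\Phi,\qquad\text{where}\quad\Phi=\sum_{j=1}^Qe_j^2+\sum_{j=0}^Qv_j(y_j).
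\end{equation}

Call the route \emph{straight} if $u_j-u_{j-1}=z-s$ for all $1\le j\le Q$.
If it is not straight, then $|e_j|\ge D-\sigma\ge3Q\sigma$ for some $j$, and hence $\Phi\ge9Q^2\sigma^2-4Q\sigma^2\ge1$.
If it is straight, then $u_j=(Q-j)s+jz$ and $e_j=a_j-a_{j-1}$, and hence
\[
\Phi=\sum_{j=1}^Q\rho_j(a_{j-1},a_j)+\sum_{j=0}^Q\lambda_j\bigl((Q-j)s+jz,\,a_j\bigr).
\]
By Lemmas~\ref{lem:read} and~\ref{lem:edges}, this is a nonnegative integer.
It is zero if and only if $(a_0,\dots,a_Q)$ is a traversal whose labels are all true under $(s,z)$.
For any traversal, it is at most $Q$.
Also, every $z$ with $|z|\le N$ and every traversal give a straight route, because $|(Q-j)s+jz|\le QN$.

For $t=s$, the cost in~\eqref{eq:cost} equals $\Phi$, which proves the first two claims.
For $t\ne s$, take any traversal and choose $z=\pm N$ with $z(t-s)<0$.
The resulting straight route has cost at most $-2QD^2N+Q\le0$.
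\end{proof}

\section{Realizing a Screen System by Rectangles}\label{sec:geometry}
We now consider an arbitrary screen system.
Let $\Lambda\ge2$ be an integer with $K+1\le\Lambda$, $|y|\le\Lambda$, and $|w_j(y)|\le\Lambda$ for all $j$ and $y\in Y_j$.
The shifted weights $\hat w_j=w_j+\Lambda$ lie in $[0,2\Lambda]$.
Using them raises the cost of every route by $C=(K+1)\Lambda\le\Lambda^2$.
We use the integers
\[
G=100\Lambda,\quad H=10^6\Lambda^4,\quad L=\frac{H^2}{2G},\quad X=\Lambda^2H^2,\quad \tau=X+G\Bigl(C+\frac12\Bigr),\quad E=4G\Lambda^3 .
\]
One unit of cost will correspond to length $G$, one unit of position to height $H$, and consecutive screens will be at distance $L$.
Note that $E=H/2500$ and $KL\le H^2/200$.

\subsection{Placing the rectangles}
A \emph{wall} over an interval $[x_1,x_2]$ with \emph{slits} at heights $h_1<\dots<h_k$ consists of the $k+1$ open rectangles obtained from $(x_1,x_2)\times(-3\tau,3\tau)$ by removing the slits $[x_1,x_2]\times[h_i,h_i+1]$.
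For each screen $Y_j$, we place two walls.
\begin{itemize}
\item The \emph{front wall} is over $[jL,jL+1]$. It has a slit at height $Hy$ for each $y\in Y_j$.
\item The \emph{back wall} is over $[jL+2,jL+3]$ if $j<K$, and over $[KL+2,X+H]$ if $j=K$. It has a slit at height $Hy+G\hat w_j(y)$ for each $y\in Y_j$.
\end{itemize}
In both walls we call $y$ the \emph{index} of the slit.
Two slits of the same screen with different indices are at vertical distance at least $H-2G\Lambda-1>H/2$.
The walls consist of $n=2\sum_j(|Y_j|+1)$ rectangles with pairwise disjoint closures.

The set $\sset$ consists of the following $m=2M+1$ sites.
\begin{itemize}
\item The site $o=(-\tau,0)$.
\item For each entrance $s$, with position $y\in Y_0$, the site $p_s=(0,Hy)$.
\item For each exit $t$, with position $y\in Y_K$, the site $q_t=(X,Hy+G\hat w_K(y))$.
\end{itemize}
So $p_s$ is a corner of a slit of the first wall, and $q_t$ lies in a long slit of the last wall.
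All coordinates are integers of absolute value $O(\Lambda^{10})$.
The segment $op_s$ is free and $(\Lambda H)^2\le\tau$, so
\begin{equation}\label{eq:anchor}
\tau\le d(o,p_s)\le\tau+1 .
\end{equation}
By moving along the free lines $x=0$ and $x=X+H$, we also get
\begin{equation}\label{eq:sameside}
d(p_s,p_{s'}),\ d(q_t,q_{t'})\le5\Lambda H\le\tau-40 .
\end{equation}

\subsection{Estimating the geodesic distances}
\begin{lemma}\label{lem:flight}
Let $0\le\Delta\le2\Lambda$.
Suppose that the horizontal extent of a segment differs from $L$ by at most $3$, and its vertical extent $v$ differs from $H\Delta$ by at most $3G\Lambda$.
Then its length differs from $L+G\Delta^2$ by at most $4$.
\end{lemma}
\begin{proof}
The length differs from $\sqrt{L^2+v^2}$ by at most $3$. Since $v\le3\Lambda H$,
\[
0\le L+\frac{v^2}{2L}-\sqrt{L^2+v^2}\le\frac{v^4}{8L^3}\le\frac{81\Lambda^4G^3}{H^2}<0.01 .
\]
Moreover, $|v^2-H^2\Delta^2|\le3G\Lambda\cdot5\Lambda H$ and $1/(2L)=G/H^2$.
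Hence $v^2/(2L)$ differs from $G\Delta^2$ by at most $15G^2\Lambda^2/H=0.15$.
\end{proof}

\begin{lemma}\label{lem:distance}
For all $s$ and $t$, the distance $d(p_s,q_t)$ differs from $\tau+G\bigl(\mu(s,t)-\frac12\bigr)$ by at most $7\Lambda$.
\end{lemma}
\begin{proof}
The value in the statement equals $X+G(\mu(s,t)+C)$.

For the upper bound, let $\mathbf y$ be a cheapest route from entrance $s$ to exit $t$.
We cross screen $j$ as follows.
From $(jL,Hy_j)$, go right by $3/2$, up by $G\hat w_j(y_j)$, and right by $3/2$.
If $j<K$, continue along a segment to $((j+1)L,Hy_{j+1})$. If $j=K$, continue horizontally to $q_t$.
This path lies in $\freespace$. By Lemma~\ref{lem:flight}, its length is at most
\[
\sum_{j=0}^K\bigl(3+G\hat w_j(y_j)\bigr)+\sum_{j=1}^K\bigl(L+G(y_j-y_{j-1})^2+4\bigr)+(X-KL-3)
= X+G(\mu(s,t)+C)+7K .
\]
Since $\mu(s,t)+C\le4K\Lambda^2+2(K+1)\Lambda\le4\Lambda^3-1$, this is at most $X+E$.

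For the lower bound, let $\pi$ be a shortest path from $p_s$ to $q_t$.
Its length is at most $X+E$.
So Observation~\ref{ob:slack} applies to $\pi$, all its heights lie strictly between $-3\tau$ and $3\tau$, and it never reaches the line $x=X+H$.
Let $\xi_j$ and $\xi_j'$ be the last points of $\pi$ on the lines $x=jL+1/2$ and $x=jL+5/2$, respectively.
They occur on $\pi$ in the order $\xi_0,\xi_0',\xi_1,\dots,\xi_K'$.
The point $\xi_j$ lies in a slit of the front wall of screen $j$, and $\xi'_j$ lies in a slit of the back wall.

By Observation~\ref{ob:slack}, $|\xi_j\xi_j'|\le2+E<H/2$, so the two slits have the same index $y_j$.
Likewise $|p_s\xi_0|<H/2$, so $y_0$ is entrance $s$.
After $\xi_K'$, the path stays strictly between the lines $x=KL+2$ and $x=X+H$.
Hence it stays in one slit of the last wall, and $y_K$ is exit $t$.
Thus $\mathbf y=(y_0,\dots,y_K)$ is a route from entrance $s$ to exit $t$.

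We have $|\xi_j\xi_j'|\ge G\hat w_j(y_j)-1$ and $|\xi_K'q_t|\ge X-KL-5/2$.
Lemma~\ref{lem:flight} gives $|\xi_{j-1}'\xi_j|\ge L+G(y_j-y_{j-1})^2-4$.
Summing these bounds, the length of $\pi$ is at least
\[
X+G(\cost(\mathbf y)+C)-5K-\tfrac72\ \ge\ X+G(\mu(s,t)+C)-7\Lambda .\qedhere
\]
\end{proof}

\subsection{Locating the center}
A center may lie anywhere in $\freespace$.
We show that a point with small eccentricity must use the same entrance for all exits.

\begin{lemma}\label{lem:center}
Let $c\in\freespace$ satisfy $\ecc(c)\le\tau+10$, and let $s$ minimize $|cp_s|$.
Then $d(p_s,q_t)\le\tau+22$ for every $t$.
\end{lemma}
\begin{proof}
The distances from $c$ to $o$ and to $q_0$ give $x(c)\le10$ and $x(c)\ge X-\tau-10$. Hence $|x(c)|\le E$.

Fix $t$, and let $\pi$ consist of a shortest path from $o$ to $c$ followed by a shortest path from $c$ to $q_t$.
Its length is at most $2\tau+20\le x(q_t)-x(o)+E$.
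Let $\xi$ be a point of $\pi$ on the line $x=1/2$.
Since $\pi$ starts at height $0$ and is shorter than $3\tau$, the point $\xi$ lies in a slit of the first wall.
This slit is a free unit square with a corner $p_{s'}$, so $d(\xi,p_{s'})\le2$.

By Observation~\ref{ob:slack}, $|c\xi|\le2E+1/2$, and thus $|cp_{s'}|\le2E+5/2<H/2$.
The sites $p_0,\dots,p_{M-1}$ are at least $H$ apart, so $s'=s$.
Splitting $\pi$ at $\xi$, we get
\[
2\tau+20\ \ge\ |o\xi|+d(\xi,q_t)\ \ge\ \tau+d(p_s,q_t)-2 .\qedhere
\]
\end{proof}

We apply the construction to the screen system of Section~\ref{sec:screens}.
There we can take $\Lambda\le N^2\sigma^{O(1)}$, and $n\ge QN\ge\sigma N$. So $\Lambda\le n^{O(1)}$.
By Lemmas~\ref{lem:screens} and~\ref{lem:distance}, $d(p_s,q_t)\le\tau-43\Lambda$ if $t\ne s$ or $s$ is extendable, and $d(p_s,q_s)\ge\tau+43\Lambda$ if $s$ is not extendable.
Together with \eqref{eq:MN}, \eqref{eq:anchor}, \eqref{eq:sameside}, and Lemma~\ref{lem:center}, this proves the following theorem.

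\begin{theorem}\label{thm:reduction}
Let $\varphi$ be a formula of size $\sigma$ whose variables are divided into groups of sizes $\nu_1\le\nu_2$.
In $2^{\nu_2}\sigma^{O(1)}$ time, we can construct a set of $n\le2^{\nu_2}\sigma^{O(1)}$ disjoint axis-aligned rectangles, a set $\sset=\{o\}\cup\{p_s,q_s\mid0\le s<M\}$ of $m\le2^{\nu_1}\sigma^{O(1)}$ sites, and an integer $\tau$ with the following properties.
\begin{enumerate}[(a)]
\item The number $\tau$ and all coordinates are integers of absolute value at most $n^\kappa$, where $\kappa$ is an absolute constant.
\item For every $s$, we have $\tau\le d(o,p_s)\le\tau+1$.
\item If $s$ is not extendable, then $d(p_s,q_s)\ge\tau+40$. All other pairs of sites in $\sset\setminus\{o\}$ are at distance at most $\tau-40$.
\item If $c\in\freespace$ satisfies $\ecc(c)\le\tau+10$ and $s$ minimizes $|cp_s|$, then $s$ is extendable.
\end{enumerate}
\end{theorem}

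\section{Lower Bounds for Centers and Farthest-neighbor Queries}\label{sec:bounds}
Fix $0<\gamma\le1$.
Given a formula, we apply Theorem~\ref{thm:reduction} with $\nu_1=\lfloor\gamma\nu/(1+\gamma)\rfloor$ and $\nu_2=\nu-\nu_1$.
For a suitable constant $k=k(\gamma)$, the instance has at most
\[
\bar n=2^{\nu/(1+\gamma)}\sigma^k
\]
rectangles and at most $\bar n^\gamma$ sites, and it is constructed in $O(\bar n)$ time.
We may assume $\eps\le\gamma$ below.
Then a total running time of $O(\bar n^{1+\gamma-\eps})$ is $2^{(1-\eps/(1+\gamma))\nu}\sigma^{O(1)}$.
Deciding satisfiability within this time contradicts Hypothesis~\ref{hyp}.

\subsection{Computing the center}
If $\varphi$ is satisfiable, then some $s$ is extendable, and $\ecc(p_s)\le\tau+1$ by properties (b) and (c) of Theorem~\ref{thm:reduction}.
If $\varphi$ is unsatisfiable, then $\ecc(c)>\tau+10$ for all $c\in\freespace$ by (d).
So the radius decides satisfiability.

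The location of a center or of a discrete center $c$ also suffices.
We find the $s$ minimizing $|cp_s|$, and test whether it is extendable by trying all $2^{\nu_2}$ assignments of the second group.
This takes $2^{\nu_2}\sigma^{O(1)}$ time. By (d), the test succeeds if and only if $\varphi$ is satisfiable.

By (b) and (c), the farthest neighbor of $p_s$ is $o$ if $s$ is extendable, and $q_s$ otherwise.
So the farthest neighbors of all sites decide satisfiability too.

These arguments tolerate an error by a factor $1+1/\tau$ in the reported value, in the eccentricity of the reported center, or in the distance of the reported neighbor.
Indeed, such a factor changes a number at most $\tau+40$ by less than $2$, and all the gaps above are at least $9$.
We have proved the following.

\begin{theorem}\label{thm:center}
Assume Hypothesis~\ref{hyp}, and let $0<\gamma\le1$ and $\eps>0$.
For at most $n^\gamma$ sites among at most $n$ disjoint axis-aligned rectangles under the Euclidean metric, none of the following can be computed in $O(n^{1+\gamma-\eps})$ time: a center, the radius, a discrete center, or a farthest neighbor of every site.
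This holds even for integer coordinates bounded by $n^\kappa$ and for $(1+n^{-\kappa})$-approximate answers.
\end{theorem}

For $\gamma=1$, we have $\bar n=2^{\nu/2}\sigma^k$.
A center algorithm with running time $O((n+m)^2/\log^b(n+m))$ then decides satisfiability in $O(2^\nu\sigma^{2k}/\nu^b)+2^{\nu/2}\sigma^{O(1)}$ time.
If $\sigma$ is polynomial in $\nu$ and $b$ can be any constant, this saves any fixed power of $\nu$.
Lemma~\ref{lem:circuit} now gives the following statement, which assumes no hypothesis.

\begin{corollary}\label{co:circuit}
Consider deterministic word RAM algorithms for the center or the radius of $m$ sites among $n$ rectangles, with the coordinates and accuracy of Theorem~\ref{thm:center}.
\begin{enumerate}[(a)]
\item An $O((n+m)^{2-\eps})$-time algorithm, for any $\eps>0$, implies that $\mathsf{E}^{\mathsf{NP}}$ does not have non-uniform formulas of size $2^{o(\nu)}$.
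\item Algorithms with running time $O((n+m)^2/\log^b(n+m))$ for every constant $b$ imply that $\mathsf{NTIME}[2^{O(\nu)}]$ is not contained in non-uniform $\mathsf{NC}^1$.
\end{enumerate}
\end{corollary}

\subsection{Answering queries}
Suppose that we have a data structure with $O(n^{1+\gamma-\eps})$ construction time and $O(n^{1-\eps})$ query time.
We build it for our instance and ask for the farthest neighbor of each $p_s$.
The formula is satisfiable if and only if some answer is $o$.
If the structure answers distance queries instead, we ask for each $d(p_s,q_s)$.
The formula is satisfiable if and only if some answer is less than $\tau$.
There are at most $\bar n^\gamma$ queries, so the total time is $O(\bar n^{1+\gamma-\eps})$.
As before, approximate answers suffice.

\begin{theorem}\label{thm:query}
Assume Hypothesis~\ref{hyp}, and let $0<\gamma\le1$ and $\eps>0$.
For at most $n^\gamma$ sites among at most $n$ disjoint axis-aligned rectangles under the Euclidean metric, no data structure with $O(n^{1+\gamma-\eps})$ construction time answers farthest-neighbor queries in $O(n^{1-\eps})$ time.
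The same is true for distance queries between two sites.
Both statements hold even if all query points are sites and $(1+n^{-\kappa})$-approximate answers are allowed.
\end{theorem}

\subsection{Computing the diameter}
Let $\nu_1=\nu_2=\nu/2$, and remove the site $o$.
By property (c), the diameter of the remaining sites is less than $\tau$ if and only if every $s$ is extendable.
This holds if and only if every assignment of the first group can be completed to a satisfying assignment.

\begin{corollary}\label{co:diameter}
Suppose that the Euclidean geodesic diameter of $m$ sites among $n$ disjoint axis-aligned rectangles can be computed in $O((n+m)^{2-\eps})$ time for some $0<\eps\le1$.
Then sentences $\forall\mathbf{x}\,\exists\mathbf{x}'\,\varphi(\mathbf{x},\mathbf{x}')$, where $\varphi$ has size $\sigma$ and each quantifier binds $\nu/2$ variables, can be decided in $2^{(1-\eps/2)\nu}\sigma^{O(1)}$ time.
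\end{corollary}

The assumption that no such algorithm for $\forall\exists$ sentences exists implies Hypothesis~\ref{hyp}. We do not know whether the converse holds.

\section{Concluding Remarks}
Under Hypothesis~\ref{hyp}, our bounds determine the polynomial complexity of centers and farthest-neighbor queries for $m\le n$ sites, both among rectangles and among general polygonal obstacles.
They are conditional, and they do not remove the logarithmic factors from the construction of the explicit diagram.
For $m>n$, they give only $n^{2-o(1)}$, and the right bound is open.
They also concern construction time rather than space, so a structure of subquadratic size with fast queries may still exist.
Finally, it would be interesting to base the bound for the diameter on Hypothesis~\ref{hyp} alone.

\end{document}
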